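\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Convex phases]{Maximally modulated singular integrals\\ with convex phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Stein--Wainger maximal inequality fails for the polygon
inscribed in the parabola at the points $\pm2^k$. It also fails for a
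strictly convex phase, smooth away from the origin, with
$\gamma'(t)/t\to1$ and with $\gamma''$ above any prescribed function that
tends to zero. For each of these phases, the maximal operator of one
continuous function is infinite throughout an interval, and the Hilbert
transform along $(t,v(x)\gamma(t))$ has no weak-type bound for one smooth
coefficient $v$. Thus the doubling condition of the translation-invariant
theory is insufficient for variable coefficients, even for phases
asymptotic to the parabola. We also prove that under doubling alone the
maximum over $N$ modulations has norm $O(\sqrt{\log N})$, and that the
polygon attains this order.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and motivations}
A \emph{convex phase} is a continuous even or odd function
$\gamma:\R\to\R$ that vanishes at zero and is positive and convex on
$(0,\infty)$. On that half-line, $\gamma'$ means the right derivative.
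We consider
\begin{equation}\label{eq:carleson}
 T_uf(x)=\pv\int_\R f(x-t)e^{iu\gamma(t)}\frac{\dd t}{t},
 \qquad \mathcal C_\gamma f(x)=\sup_{u\in\R}|T_uf(x)|.
\end{equation}
A measurable coefficient $v:\R\to\R$ defines the two planar operators
\begin{equation}\label{eq:planar}
 \begin{split}
 H_vF(x,y)&=\pv\int_\R F(x-t,y-v(x)\gamma(t))\frac{\dd t}{t},\\
 M_vF(x,y)&=\sup_{r>0}\frac1{2r}\int_{-r}^r|F(x-t,y-v(x)\gamma(t))|\dd t.
 \end{split}
\end{equation}
By Plancherel's theorem in $y$, an $L^2$ bound for $\mathcal C_\gamma$
gives an $L^2$ bound for $H_v$ that is uniform in $v$.

When $v$ is constant, no pointwise curvature is needed. The relevant
hypothesis is the doubling condition
\begin{equation}\label{eq:doubling}
 \gamma'(Dt)\ge2\gamma'(t)\qquad\text{for some $D>1$ and all $t>0$}.
\end{equation}

\begin{theoremA}[Nagel--Vance--Wainger--Weinberg \cite{NVWW};
Carlsson et al.\ \cite{Eight}]
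Let $\gamma$ be a convex phase of class $C^2$ on $(0,\infty)$ with
$\gamma'(0+)=0$, and let $v\equiv1$. If \eqref{eq:doubling} holds, then
$H_v$ and $M_v$ are bounded on $L^p(\R^2)$ for $1<p<\infty$. If $\gamma$
is even, \eqref{eq:doubling} is also necessary for the $L^2$ boundedness
of $H_v$.
\end{theoremA}

Seeger and Wainger \cite{SeW} extended this theory to smooth variable
perturbations. Their examples include the polygons that are affine between
consecutive powers of two and satisfy $\gamma(2^{-j})=2^{-mj}$.

The published theorems for measurable coefficients ask for much more.
Stein and Wainger \cite{StW} bounded $\mathcal C_\gamma$ for polynomials
without a linear term. Guo, Hickman, Lie and Roos \cite{GHLR} treated
\eqref{eq:planar} for nonlinear powers. Yu and Li \cite{YL} allowed more
general phases, under hypotheses on the second and third derivatives. Lie
\cite{Lie} assumed a scale-invariant lower bound for the curvature and a
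non-degeneracy condition on $\gamma'/\gamma''$. The Main Problem of
\cite{Lie} asks for minimal conditions on the curves, and Theorem~A
supplies the natural candidate. We formulate the resulting question,
including its most favourable case.

\begin{problem}\label{prob:main}
Does \eqref{eq:doubling} imply that $\mathcal C_\gamma$ and $H_v$ are
bounded on $L^p$ for some $1<p<\infty$? Is this true at least when
$\gamma'(t)$ is comparable to $t$ and $v$ is smooth?
\end{problem}

We answer both questions negatively for every $p$, and we find the exact
loss that doubling permits. We do not characterize the phases for which
$\mathcal C_\gamma$ is bounded, so the general problem in \cite{Lie}
remains open.

\subsection{Main results}
We call a convex phase \emph{divergent} if it has both of the following
properties.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item There is $f\in C_c(\R)$ such that $T_uf(x)$ exists for all $u\in\R$
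and $x\in[0,1]$, and $\mathcal C_\gamma f(x)=\infty$ for every
$x\in[0,1]$.
\item There is $v\in C_c^\infty(\R)$ such that $H_v$ is not of weak type
$(p,p)$ on $C_c^\infty(\R^2)$ for any $1\le p<\infty$.
\end{enumerate}
In a self-similar phase, one straight segment is enough to produce both.

\begin{theorem}[Self-similar phases with a segment]\label{thm:polygon}
Let $\gamma$ be a convex phase with $\gamma(2t)=2^\alpha\gamma(t)$ for
some $\alpha>1$. If $\gamma$ is affine on a nondegenerate subinterval of
$(0,\infty)$, then $\gamma$ is divergent.

In particular, this applies to the even and the odd polygon that are
affine on each $[2^k,2^{k+1}]$ and satisfy $\gamma(2^k)=4^k$ for $k\in\Z$.
\end{theorem}

For these polygons $\frac32t\le\gamma'(t)\le3t$, which already decides
Problem~\ref{prob:main}. The next theorem removes the corners and the
segments, and allows the curvature to degenerate as slowly as one wishes.

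\begin{theorem}[Asymptotically parabolic phases]\label{thm:smooth}
Let $\varphi:(0,1]\to[0,1]$ satisfy $\varphi(t)\to0$ as $t\to0$. There is
a divergent convex phase
$\gamma\in C^{1,1}(\R)\cap C^\infty(\R\setminus\{0\})$, of either
prescribed parity, that equals $t^2/2$ for $t\ge1$ and satisfies
\begin{equation}\label{eq:near-parabola}
 \gamma''(t)>0,\qquad \varphi(t)\le\gamma''(t)\le2\quad(0<t\le1),
 \qquad \lim_{t\downarrow0}\frac{\gamma'(t)}t=1.
\end{equation}
\end{theorem}

The last theorem describes what survives under \eqref{eq:doubling}.

\begin{theorem}[The exact loss under doubling]\label{thm:positive}
Let $\gamma$ be a convex phase satisfying \eqref{eq:doubling}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1<p<\infty$, every finite nonempty $U\subseteq\R$ and every
Schwartz function $f$,
\begin{equation}\label{eq:sqrtlog}
 \Big\|\max_{u\in U}|T_uf|\Big\|_p
 \le C_{p,D}\sqrt{\log(1+\#U)}\,\|f\|_p.
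\end{equation}
For each phase in Theorem~\ref{thm:polygon} and every large $N$, this
order is attained by some $U$ with $\#U=N$.
\item If also $\gamma'(2t)\le D'\gamma'(t)$ for all $t>0$, then $M_v$ is
bounded on $L^p(\R^2)$ for $2\le p\le\infty$, uniformly over measurable
$v$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) covers all the phases in Theorems~\ref{thm:polygon} and
\ref{thm:smooth}. Along these variable curves, the maximal function is
therefore bounded while the Hilbert transform is not.

The idea of placing every sign pattern on a lacunary set of frequencies is
due to Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS}, who designed a
Mikhlin multiplier for that purpose. In Theorem~\ref{thm:polygon} the
multiplier is given. The signs come from the intercepts of the segments,
and we select them through the overall frequency of the test function.
This step uses Lemma~\ref{lem:phases}, a standard property of lacunary
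sequences. Cen and Wu \cite[Lemma~3.8]{CW} use its binary form to align
flat arcs of a convex curve. Our bounded test functions are those of
Fournier \cite{Fournier}. The use of the Chang--Wilson--Wolff inequality
for \eqref{eq:sqrtlog} follows Grafakos, Honz\'ik and Seeger \cite{GHS}.
\end{remark}

\subsection{Organization}
The three theorems are proved in Section~\ref{sec:main}. The oscillatory
integral estimates, the test functions and the passage from finite tests
to divergence are collected in Section~\ref{sec:aux}.

\subsection{Notation}
We write $X\lesssim Y$ when $X\le CY$, where $C$ may depend on the
exponents and the doubling constants. The operator $T_u^r$ is obtained by
restricting the integral in \eqref{eq:carleson} to $|t|<r$. We write
$T_u^{\gamma,r}$ when the phase has to be named. Thus
\[
 T_u^1(e^{i\xi\cdot})(x)=\mathfrak m(\xi,u)e^{i\xi x},\qquad
 \mathfrak m(\xi,u)=\pv\int_{-1}^1e^{i(u\gamma(t)-\xi t)}\frac{\dd t}t.
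\]
A \emph{test sum} is a finite sum $P(x)=\sum c_le^{i\xi_lx}$ with all
$\xi_l>0$, all $|c_l|\le1$ and $\sup_\R|P|\le1$. The Hardy--Littlewood
maximal operator is $\mathcal M$, and
$\mathcal M_qf=(\mathcal M|f|^q)^{1/q}$. For $u>0$, the number $t_u$ is
defined by $u\gamma(t_u)=1$. Convexity shows that $\gamma(t)/t$ is
nondecreasing and at most $\gamma'(t)$. Hence
\begin{equation}\label{eq:convexity}
 \int_0^r\gamma(t)\frac{\dd t}t\le\gamma(r),
 \qquad u\gamma'(t_u)\,t_u\ge1.
\end{equation}

\section{Proofs of the main results}\label{sec:main}
By Lemma~\ref{lem:criterion} below, a convex phase is divergent once it
has the following property.
\begin{enumerate}
\item[(L)] For all $A>0$ and $r_0\in(0,1]$ there are a test sum $P$ and a
finite set $U\subseteq(0,\infty)$ such that
$\max_{u\in U}|T_u^rP(x)|\ge A$ for all $x\in\R$ and $r\in[r_0,1]$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:polygon}}
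We first construct one finite test. It also underlies the other two
theorems.

\begin{proposition}\label{prop:finite}
Let $\gamma$ be as in Theorem~\ref{thm:polygon}. There is $\rho_0>0$ with
the following property. For all integers $m\ge1$ and all $R\ge1$, there
are a test sum $P$ with at most $2^m$ terms and a set $U$ with $\#U=2^m$
such that
\begin{equation}\label{eq:finite}
 \max_{u\in U}|T_u^1P(x)|\ge\tfrac14\rho_0\sqrt m-5\qquad(x\in\R).
\end{equation}
Moreover, $u\ge R$ and $u\ge R\xi$ for every $u\in U$ and every frequency
$\xi$ of $P$.
\end{proposition}

\begin{proof}
We have $\gamma'(2t)=2^{\alpha-1}\gamma'(t)$. In particular,
$\gamma'(0+)=0$ and $\gamma'(t)\to\infty$ as $t\to\infty$. For $s>0$ put
\[
 \rho(s)=\int_{\{t>0:\,\gamma'(t)=s\}}\frac{\dd t}t.
\]
This is finite, and $\rho(2^{\alpha-1}s)=\rho(s)$. Fix $\sigma>0$ with
$\rho_0:=\rho(\sigma)>0$, and let $S=\{t>0:\gamma'(t)=\sigma\}$. On the
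bounded interval $S$ we have $\gamma(t)=\sigma t-h$. Here $h>0$, because
$\gamma'<\sigma$ near zero.

\smallskip\noindent\textbf{Matching slopes and frequencies.}
Let $L$ be a large integer and set $L'=\lceil\alpha L(m+1)\rceil$. List
the vectors of $\{\pm1\}^m$ as $(\varepsilon_{\nu,j})_{j=1}^m$, where
$1\le\nu\le2^m$. Define
\[
 \lambda_j=\sigma2^{(\alpha-1)Lj},\qquad
 a_\nu=2^{(\alpha-1)L'\nu},\qquad
 \beta_{\nu,j}=h\,2^{\alpha Lj-L'\nu}.
\]
On $2^kS$ the phase equals $2^{(\alpha-1)k}\sigma t-2^{\alpha k}h$. Taking
$k=Lj-L'\nu$ gives
\begin{equation}\label{eq:matching}
 a_\nu\gamma(t)-\lambda_jt=-\beta_{\nu,j}
 \qquad\text{for }t\in2^{Lj-L'\nu}S.
\end{equation}
Since $Lj-L'\nu\le-L$, these intervals lie in $(0,1)$ when $L$ is large.
The same frequency $\lambda_j$ therefore meets one segment for each $\nu$,
with an intercept that depends on $\nu$.

\smallskip\noindent\textbf{Prescribing the signs.}
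For distinct pairs $(\nu,j)$, the exponents $\alpha Lj-L'\nu$ differ by at
least $L$. Lemma~\ref{lem:phases} provides arbitrarily large $\Lambda$
such that
\begin{equation}\label{eq:signs}
 |e^{-i\Lambda\beta_{\nu,j}}-i\varepsilon_{\nu,j}|
 \le\frac{2\pi}{2^L-1}\qquad\text{for all }\nu,j.
\end{equation}

\smallskip\noindent\textbf{The test sum.}
Lemma~\ref{lem:fournier} gives a test sum with at most $2^m$ terms,
\[
 P_0(x)=\frac1{2\sqrt m}\sum_{j=1}^me^{i\lambda_jx}+\sum_lc_le^{i\mu_lx},
\]
in which every $\mu_l$ belongs to some $[\lambda_j-\lambda_{j-1},\lambda_j)$.
By the scaling of $\rho$,
\[
 \rho(\mu_l/a_\nu)\le\theta_L:=
 \int_{\{t>0:\,(1-2^{-(\alpha-1)L})\sigma\le\gamma'(t)<\sigma\}}\frac{\dd t}t.
\]
The sets in this integral have finite measure and decrease to the empty
set. Thus $\theta_L\to0$ as $L\to\infty$.

Put $P(x)=P_0(\Lambda x)$ and $U=\{\Lambda a_\nu:1\le\nu\le2^m\}$. Let
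$\kappa=1$ for even $\gamma$ and $\kappa=2$ for odd $\gamma$. Apply
Lemma~\ref{lem:limit} to each term of $P$, and use \eqref{eq:matching} and
\eqref{eq:signs}. We obtain
\begin{equation}\label{eq:expansion}
 T^1_{\Lambda a_\nu}P(x)=-i\pi P(x)
 +\frac{i\kappa\rho_0}{2\sqrt m}
   \sum_{j=1}^m\varepsilon_{\nu,j}e^{i\Lambda\lambda_jx}+\mathcal E_\nu(x),
\end{equation}
where, for fixed $m$ and $L$,
\[
 \sup_{\nu,x}|\mathcal E_\nu(x)|\le2^{m+1}\theta_L
 +\frac{2\pi\rho_0\sqrt m}{2^L-1}+o(1)\qquad(\Lambda\to\infty).
\]
Choose first $L$ and then $\Lambda$, subject to \eqref{eq:signs}, so that
this error is at most one.

If $|z_1|=\dots=|z_m|=1$, then one of $\sum|\operatorname{Re}z_j|$ and
$\sum|\operatorname{Im}z_j|$ is at least $m/2$. So for each $x$ there is
an index $\nu$ for which the sum in \eqref{eq:expansion} has modulus at
least $m/2$. This proves \eqref{eq:finite}. Finally,
$\lambda_m/a_1\le\sigma2^{-(\alpha-1)L}$. The last assertion therefore
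holds if $L$ and $\Lambda$ were also chosen large in terms of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
Given $A$ and $r_0$, choose $m$ with $\frac14\rho_0\sqrt m-5\ge A+1$. Then
choose $R$ so large that Lemma~\ref{lem:tail}, with $b=\gamma'(1)$, gives
an error at most one. Proposition~\ref{prop:finite} yields $P$ and $U$ with
\[
 \max_{u\in U}|T_u^rP(x)|\ge A\qquad(x\in\R,\ r\ge1).
\]
For any phase, write $\gamma_k(t)=2^{\alpha k}\gamma(2^{-k}t)$. A change of
variables gives
\begin{equation}\label{eq:scaling}
 T^{\gamma,r}_{2^{\alpha k}u}\big[P(2^k\cdot)\big](x)
 =T_u^{\gamma_k,2^kr}P(2^kx).
\end{equation}
In the present case $\gamma_k=\gamma$. Taking $2^{-k}\le r_0$ proves (L),
and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Each finite test involves only a bounded range of scales. We may therefore
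move it as close to the origin as $\varphi$ requires.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
All phases below are defined for $t>0$ and extended with the prescribed
parity. Take an even $b_0\in C_c^\infty(-1,1)$ with $|b_0|\le1$,
$\int b_0=0$ and $b_0=-1$ near zero. Its first moment also vanishes. Hence
$b_0=B''$ for some $B\in C_c^\infty(-1,1)$, and $|B'|\le1$.

For $n\ge1$ let $\epsilon_n=1/(n+2)$. Define
\[
 \Gamma_n(t)=\frac{t^2}2+\epsilon_n^2B\Big(\frac{t-3/2}{\epsilon_n}\Big)
 \quad(1\le t\le2),\qquad \Gamma_n(2t)=4\Gamma_n(t).
\]
This phase is smooth on $(0,\infty)$, equals $t^2/2$ near every power of
two, and is affine near $3/2$. It satisfies
\[
 0\le\Gamma_n''\le2,\qquad|\Gamma_n'(t)-t|\le\epsilon_nt,
 \qquad0\le\Gamma_n(t)\le t^2.
\]
Proposition~\ref{prop:finite} gives $P_n$ and $U_n$ with
\begin{equation}\label{eq:block}
 \max_{u\in U_n}|T_u^{\Gamma_n,1}P_n(x)|\ge n+2\qquad(x\in\R).
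\end{equation}
We take $R$ there so large that Lemma~\ref{lem:tail}, with $b=1/2$, gives
an error at most one.

Next choose $\delta_n\in(0,1)$ and a positive integer $K_n$ with
\[
 (\delta_n+4^{-K_n})\max U_n\le1.
\]
Finally choose positive integers $k_n$ such that $k_{n+1}>k_n+K_n$ and
$\varphi\le\delta_n$ on $(0,2^{-k_n}]$. Set
\[
 \gamma(t)=
 \begin{cases}
 (1-\delta_n)\Gamma_n(t)+\delta_nt^2/2,&2^{-k_n-K_n}\le t\le2^{-k_n},\\
 t^2/2,&\text{for all other }t>0.
 \end{cases}
\]
The formulas agree near the endpoints of each block. On the $n$th block,
$\delta_n\le\gamma''\le2$ and $|\gamma'(t)/t-1|\le\epsilon_n$. Off the
blocks, $\gamma''=1$. This proves \eqref{eq:near-parabola} and the stated
regularity. We also have $\gamma'(t)\ge t/2$ and $0\le\gamma(t)\le t^2$.

Let $\gamma_{k_n}(t)=4^{k_n}\gamma(2^{-k_n}t)$. The difference
$|\gamma_{k_n}-\Gamma_n|$ is at most $\delta_nt^2$ on $[2^{-K_n},1]$ and
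at most $t^2$ on $(0,2^{-K_n}]$. Since $|P_n|\le1$, every $u\in U_n$
satisfies
\[
 |T_u^{\gamma_{k_n},1}P_n-T_u^{\Gamma_n,1}P_n|
 \le2u\int_0^1|\gamma_{k_n}-\Gamma_n|\frac{\dd t}t
 \le u(\delta_n+4^{-K_n})\le1.
\]
As $\gamma_{k_n}'(1)\ge1/2$, Lemma~\ref{lem:tail} and \eqref{eq:block} give
\[
 \max_{u\in U_n}|T_u^{\gamma_{k_n},r}P_n(x)|\ge n\qquad(x\in\R,\ r\ge1).
\]
Use \eqref{eq:scaling} with $\alpha=2$, choosing $n\ge A$ and
$2^{-k_n}\le r_0$. This proves (L), so $\gamma$ is divergent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}
Fix $\phi\in C_c^\infty([1/4,8])$ with $\phi=1$ on $[1/2,4]$, and let
$\Delta_j$ have multiplier $\phi(2^{-j}\xi)$. For $u>0$, divide
$[t_u,\infty)$ into the intervals
\begin{equation}\label{eq:slopes}
 I_j=\{t\ge t_u:2^j\le u\gamma'(t)<2^{j+1}\}.
\end{equation}
Let $j_0$ be the index with $t_u\in I_{j_0}$. Lemma~\ref{lem:band} shows
that the part of the kernel on $I_j$ acts essentially on $\Delta_jf$.

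\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(a)}]
Fix $1<q<\min\{p,2\}$. The operator $T_0$ is a multiple of the Hilbert
transform, and conjugation reverses the sign of $u$. So we may assume that
$U\subseteq(0,\infty)$.

For $|t|<t_u$ we have $|e^{iu\gamma(t)}-1|/|t|\le1/t_u$. This part of
$T_uf$ is therefore bounded by $C\mathcal Mf$ plus twice the maximal
truncated Hilbert transform, uniformly in $u$. The range $t\le-t_u$
reduces to $t\ge t_u$ by reflection and, for odd $\gamma$, conjugation.

Put $K_j=e^{iu\gamma(t)}t^{-1}\one_{I_j}(t)$. Summing the errors in
Lemma~\ref{lem:band} gives
\[
 \Big|\sum_{j\ge j_0}K_j*f-G_u\Big|\lesssim\mathcal M_qf,
 \qquad G_u=\sum_{j\ge j_0}K_j*\Delta_jf.
\]
The $j$th term of $G_u$ has spectrum in $[2^{j-2},2^{j+3}]$ and modulus at
most $C\mathcal M\Delta_jf$. In particular, the series converges in $L^2$.

Let $\mathcal S(G)$ and $G^*$ be the dyadic martingale square function and
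maximal function of $G$. By Lemma~\ref{lem:martingale} and Young's
inequality for sequences,
\[
 \mathcal S(G_u)\le W:=C\Big(\sum_{j\in\Z}
 (\mathcal M_q\mathcal M\Delta_jf)^2\Big)^{1/2}.
\]
The function $W$ does not depend on $u$. The Fefferman--Stein and
Littlewood--Paley inequalities give $\|W\|_p\lesssim\|f\|_p$, and
Burkholder's inequality gives $\|G_u^*\|_p\lesssim\|W\|_p$.

The Chang--Wilson--Wolff inequality \cite{CWW} states that, for real
$G\in L^2(\R)$, $\lambda>0$ and $0<\epsilon<1/2$,
\[
 |\{G^*>2\lambda,\ \mathcal S(G)\le\epsilon\lambda\}|
 \le Ce^{-c/\epsilon^2}|\{G^*>\lambda\}|.
\]
Apply it to the real and imaginary parts of each $G_u$. The set
$\{W>\epsilon\lambda\}$ has to be removed only once. Summing over $U$ and
integrating in $\lambda$, we find
\[
 \Big\|\max_{u\in U}|G_u|\Big\|_p^p
 \lesssim\big(\epsilon^{-p}+\#U\,e^{-c/\epsilon^2}\big)\|W\|_p^p.
\]
Taking $\epsilon^{-2}$ to be a large multiple of $\log(1+\#U)$ proves
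\eqref{eq:sqrtlog}.

For the lower bound, let $2^m\le N<2^{m+1}$ and take $P$ and $U$ from
Proposition~\ref{prop:finite}. Enlarge $U$ arbitrarily to $N$ elements.
Fix $\chi\in C_c^\infty(\R)$ equal to one on $[-1,2]$, and put $f=\chi P$.
Then $\|f\|_p\lesssim1$, and $|T_uf-T_u^1P|\le\|f\|_1\lesssim1$ on
$[0,1]$. Now \eqref{eq:finite} gives the lower bound
$c_\gamma\sqrt{\log N}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\textup{(b)}]
The case $p=\infty$ is trivial, so it suffices to treat $p=2$ and
nonnegative $F\in C_c^\infty(\R^2)$. By symmetry, we need only bound
$\sup_kA_kF$, where
\[
 A_kF(x,y)=\int_{2^k}^{2^{k+1}}F(x-t,y-v(x)\gamma(t))\frac{\dd t}t.
\]
Put $s=|v(x)|\gamma(2^{k+1})$, and let $\eta$ be the variable dual to $y$.
Fix $\chi\in C_c^\infty(\R)$ equal to one on $[-1,1]$. Split $A_kF$ with
the multipliers $\chi(s\eta)$ and $1-\chi(s\eta)$.

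In the first part, $F$ is averaged in $y$ at scale $s$ and translated in
$y$ by at most $s$. That part is bounded by a constant times the iterated
maximal function $\mathcal M_x\mathcal M_yF$. Call the second part $B_kF$.

Fix $\eta$, let $f$ be the partial Fourier transform of $F$ at $\eta$, and
put $u=-\eta v(x)$. The partial Fourier transform of $B_kF$ is a bounded
multiple of
\begin{equation}\label{eq:blocks}
 \int_{2^k}^{2^{k+1}}f(x-t)e^{iu\gamma(t)}\frac{\dd t}t,
\end{equation}
and it vanishes unless $u\ne0$ and $2^{k+1}\ge t_{|u|}$. Suppose that
$u>0$. The one block with $2^k<t_u\le2^{k+1}$ contributes at most
$C\mathcal Mf(x)$. Each later block meets boundedly many $I_j$, by the
upper doubling assumption. Each $I_j$ meets boundedly many blocks, by
\eqref{eq:doubling}. Hence Lemma~\ref{lem:band} bounds the sum of the
squares of the relevant integrals \eqref{eq:blocks} by
\[
 C\sum_j(\mathcal M\Delta_jf(x))^2+C(\mathcal M_{3/2}f(x))^2.
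\]
For $u<0$ the same bound holds with $\overline f$ in place of $f$.
Integrating in $x$ and then in $\eta$ gives
$\sum_k\|B_kF\|_2^2\lesssim\|F\|_2^2$, which completes the proof.
\end{proof}

\section{Proofs of the auxiliary estimates}\label{sec:aux}
\subsection{Oscillatory integrals with convex phases}
We use van der Corput's estimate in the following form. If $\psi$ is
Lipschitz on $[a,b]\subseteq(0,\infty)$, with $\psi'$ monotone and
$|\psi'|\ge\mu$, then
\begin{equation}\label{eq:vdc}
 \Big|\int_a^be^{i\psi(t)}\frac{\dd t}t\Big|\lesssim\frac1{\mu a}.
\end{equation}
No further smoothness is needed. On each of at most two subintervals
$\psi'$ has one sign, and $1/(t\psi')$ has supremum and variation
$O(1/(\mu a))$. Stieltjes integration by parts then gives \eqref{eq:vdc}.

Along a ray in the $(\xi,u)$-plane, only the singularity at the origin and
a segment of matching slope survive in the limit.

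\begin{lemma}\label{lem:limit}
Let $\gamma$ be a convex phase with $\gamma'(0+)=0$, and let $a,\lambda>0$.
Put $J=\{t\in(0,1):a\gamma'(t)=\lambda\}$ and $\rho=\int_J\dd t/t$. Let
$-\beta$ be the constant value of $a\gamma(t)-\lambda t$ on $J$, with
$\beta$ arbitrary if $J$ is empty. As $\Lambda\to\infty$,
\[
 \mathfrak m(\Lambda\lambda,\Lambda a)=-i\pi+o(1)+
 \begin{cases}
 \rho e^{-i\Lambda\beta},&\gamma\text{ even},\\
 \rho(e^{-i\Lambda\beta}-e^{i\Lambda\beta}),&\gamma\text{ odd}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $\psi(t)=a\gamma(t)-\lambda t$. Choose $t_*\in(0,1)$ with
$a\gamma'(t_*)\le\lambda/2$, and fix a large $Y$.

On $|t|<Y/\Lambda$, replacing $e^{i\Lambda a\gamma}$ by one costs at most
$2\Lambda a\gamma(Y/\Lambda)$, by \eqref{eq:convexity}. This tends to zero
because $\gamma(t)/t\to0$. What remains is
\[
 -2i\int_0^Y\frac{\sin\lambda\tau}\tau\dd\tau
 =-i\pi+O\Big(\frac1{\lambda Y}\Big).
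\]
The range $Y/\Lambda<|t|<t_*$ contributes $O(1/(\lambda Y))$, by
\eqref{eq:vdc}.

Now consider $t_*<t<1$. The interval $J$ contributes exactly
$\rho e^{-i\Lambda\beta}$. The set where $|\psi'|\ge\delta$ consists of at
most two intervals and contributes $O(1/(\Lambda\delta t_*))$. The measure
of the set where $0<|\psi'|<\delta$ tends to zero with $\delta$.

On $-1<t<-t_*$, substitute $t=-s$. For even $\gamma$ the new phase
$a\gamma(s)+\lambda s$ has derivative at least $\lambda$, so the integral
tends to zero. For odd $\gamma$ the new phase is $-\psi(s)$, and the
preceding argument gives $-\rho e^{i\Lambda\beta}+o(1)$. Let
$\Lambda\to\infty$, and then let $\delta\to0$ and $Y\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\gamma$ be a convex phase with $\gamma'(1)\ge b>0$, and let
$u\ge R\ge2/b$. Suppose that $P$ is a test sum with at most $2^m$ terms and
with frequencies at most $u/R$. Then
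\[
 \|T_u^rP-T_u^1P\|_\infty\le\frac{C2^m}{bR}\qquad(r\ge1),
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
For $t\ge1$ and each frequency $\xi$ of $P$, the derivatives of
$\pm u\gamma(t)\pm\xi t$ have modulus at least $ub/2$. Apply
\eqref{eq:vdc} to each term on both half-lines.
\end{proof}

\subsection{Prescribed phases and bounded test sums}
The next two lemmas are classical. We include the short proofs in the forms
used above.

\begin{lemma}\label{lem:phases}
Let $Q>1$, and let $\beta_1,\dots,\beta_n>0$ satisfy
$\beta_{l+1}\ge Q\beta_l$. For any unimodular $z_1,\dots,z_n$ there are
arbitrarily large $\Lambda$ with
$|e^{-i\Lambda\beta_l}-z_l|\le2\pi/(Q-1)$ for all $l$.
\end{lemma}

\begin{proof}
Choose $\Lambda_1$, as large as desired, with
$e^{-i\Lambda_1\beta_1}=z_1$. Given $\Lambda_{l-1}$, choose
$\Lambda_l\in[\Lambda_{l-1},\Lambda_{l-1}+2\pi/\beta_l]$ with
$e^{-i\Lambda_l\beta_l}=z_l$. Then $\Lambda=\Lambda_n$ satisfies
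$|\Lambda-\Lambda_l|\beta_l\le2\pi\sum_{k\ge1}Q^{-k}$ for every $l$.
\end{proof}

\begin{lemma}[Fournier's construction \cite{Fournier}]\label{lem:fournier}
Let $0<\lambda_1<\dots<\lambda_m$. There is a test sum with at most $2^m$
terms of the form
\[
 \frac1{2\sqrt m}\sum_{j=1}^me^{i\lambda_jx}+\sum_lc_le^{i\mu_lx},
\]
where each $\mu_l$ lies in $[\lambda_j-\lambda_{j-1},\lambda_j)$ for some
$j\ge2$.
\end{lemma}

\begin{proof}
Put $c=m^{-1/2}$, $X_0=0$ and $Y_0=1$. Define
\[
 X_j=X_{j-1}+ce^{i\lambda_jx}Y_{j-1},\qquad
 Y_j=Y_{j-1}-ce^{-i\lambda_jx}X_{j-1}.
\]
The cross terms in $|X_j|^2+|Y_j|^2$ cancel. Hence
$|X_m|^2+|Y_m|^2=(1+c^2)^m\le4$. Expanding the recursion gives
\[
 X_m=\sum_{k\text{ odd}}(-1)^{(k-1)/2}c^k\sum_{j_1>\dots>j_k}
 e^{i(\lambda_{j_1}-\lambda_{j_2}+\dots+\lambda_{j_k})x}.
\]
For $k\ge3$, the alternating sum
$\lambda_{j_2}-\lambda_{j_3}+\dots-\lambda_{j_k}$ lies in
$(0,\lambda_{j_1-1}]$. Thus $X_m/2$ has the required form.
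\end{proof}

\subsection{One function and one coefficient}
We now assemble the finite tests.

\begin{lemma}\label{lem:criterion}
A convex phase with property \textup{(L)} is divergent.
\end{lemma}

\begin{proof}
\textbf{Two bounds for test sums.}
A test sum $P$ is holomorphic and bounded by one in the upper half-plane.
Completing the contour by two semicircles shows that
$|\int_{\epsilon<|t|<1}P(x-t)\dd t/t|\le2\pi$. Together with
\eqref{eq:convexity}, this gives
\begin{equation}\label{eq:uniform-in-P}
 \Big|\int_{\epsilon<|t|<1}P(x-t)e^{iu\gamma(t)}\frac{\dd t}t\Big|
 \le2\pi+2|u|\gamma(1)\qquad(0<\epsilon<1).
\end{equation}
We also have
\begin{equation}\label{eq:uniform-in-u}
 N(P):=\sup_{u>0}\|T_u^1P\|_\infty
 \le2\|P'\|_\infty+\sup_{u>0}|\mathfrak m(0,u)|<\infty.
\end{equation}
Indeed, $\mathfrak m(0,u)=0$ for even $\gamma$. For odd $\gamma$ it equals
$2i\int_0^1\sin(u\gamma(t))\dd t/t$, which is bounded by splitting at
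$t_u$ and using \eqref{eq:convexity} and \eqref{eq:vdc}.

\smallskip\noindent\textbf{Property (I).}
We choose $c_n>0$, $P_n$ and $U_n$ inductively. First take $c_n\le2^{-n}$
so small that $c_nu\le2^{-n}$ for all $u\in\bigcup_{k<n}U_k$. Then use (L)
to arrange that
\[
 c_n\max_{u\in U_n}|T_u^1P_n(x)|\ge n+\sum_{k<n}c_kN(P_k)\qquad(x\in\R).
\]
The function $g=\sum c_nP_n$ is continuous. By \eqref{eq:uniform-in-P} and
dominated convergence, $T_u^1g(x)$ exists for all $u$ and $x$, and equals
$\sum c_nT_u^1P_n(x)$.

Let $u\in U_n$. The terms with $k>n$ contribute at most $2\pi+2\gamma(1)$,
by \eqref{eq:uniform-in-P}. The terms with $k<n$ are controlled by
\eqref{eq:uniform-in-u}. Therefore
\[
 \max_{u\in U_n}|T_u^1g(x)|\ge n-2\pi-2\gamma(1)\qquad(x\in\R).
\]
Set $f=\chi g$, where $\chi\in C_c^\infty(\R)$ equals one on $[-1,2]$. On
$[0,1]$ the principal value $T_uf$ exists and differs from $T_u^1g$ by at
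most $\|f\|_1$. This proves (I).

\smallskip\noindent\textbf{Property (II).}
Let $r_n=2^{-n-1}$ and $J_n=[2r_n,3r_n]$. These intervals are disjoint.
Apply (L) with $A=n+1$ and $r_0=r_n$, and call the resulting data $P_n$
and $U_n$.

The functions $T_u^{r_n}P_n$ are continuous. So there are finitely many
disjoint closed intervals in the interior of $J_n$, of total length at
least $r_n/2$, on each of which a single $u\in U_n$ gives
$|T_u^{r_n}P_n|\ge n$. Let $Z_n$ be their union. Choose
$w_n\in C_c^\infty(\operatorname{int}J_n)$ taking these values of $u$ on
these intervals. Then choose $\eta_n>0$ with
$\|w_n\|_{C^n}\le2^{-n}\eta_n$, and put
\[
 v=\sum_{n\ge1}\eta_n^{-1}w_n\in C_c^\infty(\R).
\]

Take smooth cutoffs $\chi_n$ and $\vartheta$ with values in $[0,1]$. We
require $\chi_n=1$ on the concentric interval $3J_n$, with support in
$5J_n$, and $\vartheta=1$ on $[-2,2]$, with support in $[-3,3]$. For
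$Y>\|v\|_\infty\gamma(3r_n)$ define
\[
 F_n(x,y)=\chi_n(x)P_n(x)e^{-i\eta_ny}\vartheta(y/Y).
\]
Let $x\in Z_n$ and $|y|\le Y$. In $H_vF_n(x,y)$, the range $|t|<r_n$
contributes exactly $e^{-i\eta_ny}T_{w_n(x)}^{r_n}P_n(x)$. The range
$r_n<|t|\le3r_n$ contributes at most $2\log3$ in modulus, and the rest
contributes nothing.

Thus $|H_vF_n|\ge n-2\log3$ on a set of measure at least $r_nY$. On the
other hand, $|F_n|\le1$ and its support has measure at most $30r_nY$.
Letting $n\to\infty$ excludes every weak-type bound for this one
coefficient $v$.
\end{proof}

\subsection{Frequency localization under doubling}
Only the first derivative of the phase enters the next estimate.

\begin{lemma}\label{lem:band}
Assume \eqref{eq:doubling}, and let $u>0$ and $1<q<2$. Let $I$ be a
subinterval of the interval $I_j$ in \eqref{eq:slopes}, and put
$K(t)=e^{iu\gamma(t)}t^{-1}\one_I(t)$. Then
\[
 |K*\Delta_jf|\lesssim\mathcal M\Delta_jf,\qquad
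 |K*f-K*\Delta_jf|\lesssim2^{-(j-j_0)/q'}\mathcal M_qf.
\]
\end{lemma}

\begin{proof}
We may assume that $I_j$ is nonempty. Its left endpoint $\tau$ belongs to
$I_j$, because $\gamma'$ is right-continuous. By \eqref{eq:doubling},
$I_j\subseteq[\tau,D\tau]$. Hence $|K|\le\tau^{-1}\one_{[0,D\tau]}$, which
gives the first bound. By \eqref{eq:convexity}, $2^{j_0+1}t_u\ge1$. Since
$\tau\ge t_u$,
\[
 \ell:=2^j\tau\ge2^{j-j_0-1}.
\]

Let $E=K-\Delta_jK$. If $\xi\notin[2^{j-1},2^{j+2}]$, then
$|u\gamma'-\xi|\ge\frac12\max\{2^j,|\xi|\}$ on $I$. So \eqref{eq:vdc}
gives
\[
 |\widehat E(\xi)|\lesssim\frac1{\tau\max\{2^j,|\xi|\}}
 \quad(\xi\in\R),\qquad
 \|E\|_2^2\lesssim\frac1{\tau\ell}.
\]
Also $\|E\|_\infty\lesssim\tau^{-1}$. Since $q'>2$, it follows that
$\|E\|_{q'}\lesssim\tau^{-1/q}\ell^{-1/q'}$. By H\"older's inequality, the
range $|t|\le2D\tau$ contributes at most $C\ell^{-1/q'}\mathcal M_qf$ to
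$E*f$.

For $|t|>2D\tau$, the decay of the kernel of $\Delta_j$ gives
$|E(t)|\lesssim2^{-j}t^{-2}$. This range contributes at most
$C\ell^{-1}\mathcal Mf$.
\end{proof}

The last lemma is the comparison with the dyadic martingale used in
\cite{GHS}. Let $\mathbb D_k$ be the difference of the conditional
expectations on dyadic intervals of lengths $2^{-k-1}$ and $2^{-k}$. Thus
$\mathcal S(G)^2=\sum_k|\mathbb D_kG|^2$.

\begin{lemma}\label{lem:martingale}
If $g\in L^2(\R)$ has spectrum in $[2^{j-2},2^{j+3}]$ and $1<q<\infty$,
then
\[
 |\mathbb D_kg|\lesssim2^{-|j-k|/q'}\mathcal M_qg.
\]
\end{lemma}

\begin{proof}
Write $g=g*\Psi_j$, where $\Psi_j(y)=2^j\Psi(2^jy)$ and $\Psi$ is a fixed
even Schwartz function with integral zero. Let $Q$ be the dyadic interval
of length $2^{-k}$ containing $x$. If $k\ge j$, then
\[
 |\mathbb D_kg(x)|\le2^{-k}\sup_Q|g'|\lesssim2^{j-k}\mathcal Mg(x).
\]

Suppose that $k<j$. We have $\mathbb D_kg(x)=\int g\,(h*\Psi_j)$, where $h$
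equals $\pm2^k$ on the two halves of $Q$ and vanishes elsewhere. The
primitive of $\Psi$ that vanishes at $-\infty$ is a Schwartz function.
Therefore
\[
 |h*\Psi_j(y)|\lesssim2^k\sum_z(1+2^j|y-z|)^{-2},
\]
where $z$ runs over the endpoints and the midpoint of $Q$. On
$|y-x|\le2^{1-k}$, H\"older's inequality gives the bound
$C2^{(k-j)/q'}\mathcal M_qg(x)$. The complement contributes at most
$C2^{2(k-j)}\mathcal Mg(x)$.
\end{proof}

\end{document}
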